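# Path until-queries are not polynomially characterisable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fortin, Konev, Ryzhikov, Savateev, Wolter and Zakharyaschev proved that *peerless* path until-queries are uniquely characterised by example sets of polynomial size. They asked whether all path until-queries are, and whether the class is learnable in polynomial time with membership queries. We answer both questions negatively. Over every fixed signature with at least four atoms, the worst-case size of a characterisation is $2^{\Theta(n)}$, where $n$ is the temporal depth. We also extend their positive theorem to the strictly larger class of queries without *persistent* loops, and we learn this class with polynomially many membership queries. One persistent loop already suffices for the exponential lower bound. Finally, we show that the larger class is learnable in polynomial time if and only if P = NP.

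## 1. Introduction

Fix a finite nonempty signature $\sigma$ of atoms. A *letter* is a subset of $\sigma$, identified with the conjunction of its atoms. A *data instance* is a finite word $w=w_0w_1\cdots$ of letters, implicitly continued by $\emptyset\emptyset\cdots$. We write $|w|$ for its length and $\|w\|=\sum_t|w_t|$ for its size.

The class $\mathcal Q_p^\sigma[\mathsf U]$ of *path until-queries* consists of the formulas

$$q=\rho_0\wedge\bigl(\lambda_1\,\mathsf U\,(\rho_1\wedge(\lambda_2\,\mathsf U\,(\cdots(\lambda_n\,\mathsf U\,\rho_n)\cdots)))\bigr),$$

where each $\rho_i$ is a letter and each $\lambda_i$ is a letter or $\bot$. Until is strict, and queries are evaluated at time $0$. We call $n$ the *depth* and each $\lambda_i\ne\bot$ a *loop*. By convention, every inclusion involving $\bot$ is false.

A *characterisation* of $q$ is a finite set of positively and negatively labelled data instances that $q$ fits and no inequivalent query in $\mathcal Q_p^\sigma[\mathsf U]$ fits. Its size is the sum of the sizes of its instances. A *membership query* asks whether a chosen instance satisfies an unknown target query. Learners are deterministic.

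### Previous results

Fortin et al. [1] proved the following.

* Every query in $\mathcal Q_p^\sigma[\mathsf U]$ has a characterisation of exponential size [1, Corollary 10].
* Every *peerless* query, meaning that each loop $\lambda_i$ is $\subseteq$-incomparable with $\rho_i$, has a characterisation of polynomial size [1, Theorem 14].

They left open the polynomial characterisability and the polynomial-time learnability of the full class.

Jung, Ryzhikov, Wolter and Zakharyaschev [2] transferred the peerless theorem to ontology-mediated queries. They keep the peerless hypothesis and list polynomial learnability of until-queries as open. Ten Cate, Fisman, Ohayon and Sestic [3] classified the operator-defined fragments of LTL that have finite characterisations, but they do not treat path fragments. To my knowledge, the two bounds above have remained the best known for $\mathcal Q_p^\sigma[\mathsf U]$.

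### New results

Call a loop $\lambda_i$ *persistent* if there is $j$ with $i\le j<n$ such that

$$\lambda_i=\rho_l\ \text{ for all } i\le l<j,\qquad \lambda_i\subsetneq\rho_j,\qquad \lambda_i\subseteq\rho_{j+1}.$$

Call a query *tame* if it has no persistent loop.

A persistent loop satisfies $\lambda_i\subseteq\rho_i\cap\rho_{i+1}$. Hence one half of peerlessness, namely $\lambda_i\not\subseteq\rho_i$ for all $i$, already implies tameness. Every query whose letters are all single atoms is also tame. This includes Example 15 of [1], which is given there as an obstacle to extending their construction.

**Theorem 1.** Let $k\ge1$.

1. If $|\sigma|\ge4$, there is a query of depth $26k+8$ and size $O(k)$, with exactly one persistent loop, all of whose characterisations have size at least $2^k$.
2. If $|\sigma|\ge5$, there is such a query all of whose characterisations contain at least $2^k/(6k+2)$ negative examples, however long the examples are.
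3. For fixed $\sigma$, every query of depth $n$ has a characterisation of size $2^{O(n)}$.

The lower bounds hold even if only competitors of the same depth and of size $O(k)$ have to be excluded.

**Theorem 2.** Every tame query of depth $n\ge1$ has a characterisation within the full class $\mathcal Q_p^\sigma[\mathsf U]$ consisting of $O(n|\sigma|^2)$ examples of length $O(n^2)$. Tame queries can be learned with that many membership queries of that length, in polynomial time with an NP oracle. Peerless queries can be learned in polynomial time without the NP oracle.

**Theorem 3.** Let $\sigma$ be part of the input. Equivalence of path until-queries is coNP-complete, even for a peerless query and a tame query that differ in one loop. Tame queries are learnable in polynomial time with membership queries if and only if P = NP. Unless P = NP, characterisations of peerless queries cannot be computed in polynomial time.

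Learning and characterisation are linked by a standard observation.

**Transcript principle.** Suppose a learner may abort, but never outputs a wrong answer on any target in $\mathcal Q_p^\sigma[\mathsf U]$. If it succeeds on $q$, then its membership queries and their answers characterise $q$. Indeed, any query that fits them produces the same run and the same output.

Theorem 1 therefore implies, unconditionally, that $\mathcal Q_p^\sigma[\mathsf U]$ is not learnable in polynomial time when $|\sigma|\ge4$. When $|\sigma|\ge5$, it is not learnable with polynomially many membership queries of any length.

## 2. Preliminaries

We use the regular-expression view of [1]. A *pattern* is a finite product of letters $\alpha$ and starred letters $\alpha^*$, where $\bot^*$ is the empty product. An *expansion* of a pattern replaces each $\alpha^*$ by some power $\alpha^j$ with $j\ge0$.

A word *dominates* another word of the same length if it contains it letter by letter. A word *matches* a pattern $\Pi$ if it dominates an expansion of $\Pi$. Let $L(\Pi)$ be the set of instances that, after padding with $\emptyset$, have a prefix matching $\Pi$. This set is closed under enlarging letters.

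Positions are numbered from $0$. An arrow, as in $\overleftarrow w$, denotes reversal of a word or pattern.

We identify the query $q$ with the pattern

$$\rho_0\,\lambda_1^*\rho_1\cdots\lambda_n^*\rho_n,$$

so that $w\models q$ if and only if $w\in L(q)$. Queries are exactly the patterns that begin and end with an unstarred letter and have no two adjacent stars. For a query we put $\lambda_0=\bot$.

A pattern $\lambda_0^*\rho_0\cdots\lambda_n^*\rho_n$ has a nondeterministic automaton with states $0,\dots,n+1$ and initial state $0$. On a letter $b$, a state $i\le n$ may stay if $\lambda_i\subseteq b$, and may move to $i+1$ if $\rho_i\subseteq b$. State $n+1$ is accepting and stays on every letter.

If $n\ge1$ and $\rho_n=\emptyset$, deleting $\lambda_n^*\rho_n$ gives an equivalent query. So every query is equivalent to a *trimmed* one, in which $n=0$ or $\rho_n\neq\emptyset$.

The next two lemmas are essentially from [1].

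**Lemma 4.** For a trimmed query, $n+1$ is the least $j\ge1$ with $\sigma^j\models q$. An atom $a$ belongs to $\rho_i$ if and only if $\sigma^i(\sigma\setminus\{a\})\sigma^{n-i}\not\models q$.

*Proof.* The case $n=0$ is clear. Otherwise every expansion ends in a nonempty letter, and the only expansion of length at most $n+1$ is $\rho_0\cdots\rho_n$. ∎

**Lemma 5.** Let $\Pi$ and $\Pi'$ be products of at most $m$ factors of the form $\lambda^*\rho$. If $L(\Pi)\not\subseteq L(\Pi')$, then some expansion of $\Pi$ with all exponents at most $m+1$ lies outside $L(\Pi')$.

*Proof.* Since $L(\Pi')$ is closed under enlarging letters, some expansion of $\Pi$ lies outside it. For $j>m$, the automaton of $\Pi'$ can go from $t$ to $t'\ge t$ on $b^j$ exactly when $b$ enables all forward moves from $t$ to $t'$ and lets some state in $[t,t']$ stay. This condition does not depend on $j$. So larger exponents can be reduced to $m+1$. ∎

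*Proof of Theorem 1(3).* We may assume that the query and its competitors are trimmed. The examples of Lemma 4 fix $n$ and all the $\rho_i$. At most $(2^{|\sigma|}+1)^n$ competitors remain. By Lemma 5, each inequivalent one is excluded by one example of length $O(n^2)$. ∎

## 3. The exponential lower bound

We construct a query $q$ and $2^k$ strictly weaker queries $q_c$, for $c\in\{0,1\}^k$, each obtained by adding $k$ loops to $q$. A word can satisfy $q_c$ without satisfying $q$ only by using every added loop exactly twice. The word then spells out $c$.

### 3.1 A parity gadget

Let $P\subsetneq Q\subseteq R$ be letters, and let each of $D_0,\dots,D_N$ be $\bot$ or a letter containing $R$. A *gadget* is a pattern

$$\Gamma=D_0^*R\;D_1^*R\cdots D_N^*R\;(PQ)^s .$$

Its shortest expansion is $z_\Gamma=R^{N+1}(PQ)^s$. A word $w$ *triggers* $\Gamma$ if $D_t\subseteq w_t$ for some position $t\le N$ of $w$.

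**Lemma 6.** Let $w$ be a word all of whose letters contain $R$.

(a) If $w$ triggers $\Gamma$ and $z$ matches $\Gamma$, then some prefix of $wz$ matches $\Gamma$.

(b) Suppose $w$ does not trigger $\Gamma$, and $|w|$ is odd with $N<|w|<2s$. Then no word beginning with $wz_\Gamma$ has a prefix matching $\Gamma$.

*Proof.* (a) The word $z$ dominates $R^j(PQ)^s$ for some $j\ge N+1$. As $w$ is nonempty, $wz$ dominates $R^J(PQ)^s$ for some $J\ge N+2$.

Choose $J'\in\{N+1,N+2\}$ with the same parity as $J$. Since $RR$ dominates $PQ$, a prefix of $wz$ dominates $R^{J'}(PQ)^s$. If $J'=N+1$, this word is an expansion of $\Gamma$. If $J'=N+2$, let $t$ be a triggering position. The same prefix then dominates the expansion $R^tD_tR^{N+1-t}(PQ)^s$.

(b) Suppose a prefix dominates an expansion of $\Gamma$. If the expansion uses a star, and $D_t^*$ is the first star used, then it has $D_t$ at position $t\le N<|w|$. So $w$ triggers $\Gamma$, a contradiction.

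The expansion is therefore $z_\Gamma$. Since $|w|$ is odd and less than $2s$, the word $z_\Gamma$ has $Q$ at position $N+1+|w|$. But $wz_\Gamma$ has $P$ there, and $Q\not\subseteq P$. ∎

### 3.2 The queries

We treat parts (1) and (2) of Theorem 1 together. Write the atoms as $1,2,3,4$, with an additional atom $0$ for part (2). Put $O=\emptyset$ for part (1) and $O=\{0\}$ for part (2). Define

$$R=O\cup\{1\},\quad A=R\cup\{2\},\quad X=R\cup\{3\},\quad Y=R\cup\{4\},\quad B=X\cup Y.$$

Let $s=3k+1$. The first gadget is

$$G=(B^*R)^{4k+1}(\emptyset\,Q)^s,$$

where $Q=R$ for part (1) and $Q=O$ for part (2). A word triggers $G$ exactly when one of its first $4k+1$ letters contains $B$.

The second gadget has $D_0=\bot$ and is

$$H=R\;D_1^*R\cdots D_{6k-1}^*R\;(OR)^s,\qquad
D_t=\begin{cases}X&t\equiv0\pmod 3,\\ Y&t\equiv1\pmod 3,\\ B&t\equiv2\pmod 3\end{cases}\quad(t\ge1).$$

The target query is

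$$q=\emptyset\,O^*\;\overleftarrow H\;BB^*\;\underbrace{A^{4k}\,B^*\,AA^*}_{M}\;B\;G.$$

No two stars are adjacent, and the depth is $(12k+2)+(4k+3)+(10k+3)=26k+8$. The loop $O^*$ is persistent. No other loop is contained in the letter that follows it, so no other loop is persistent. In part (1), $q$ is thus a single "eventually" applied to a tame query.

We will use the following property of $M$.

> (∗) Every word of length greater than $4k$ all of whose letters contain $A$ matches $M$.

For $c=(c_1,\dots,c_k)\in\{0,1\}^k$, let $q_c$ be obtained from $q$ by replacing $A^{4k}$ with $Z_c=F_{c_k}\cdots F_{c_1}$, where

$$F_0=AAA\,(A\cup X)^*A,\qquad F_1=AA\,(A\cup Y)^*AA.$$

Each $q_c$ has the same depth as $q$, has size $O(k)$, and is implied by $q$.

Let $y_c$ be the expansion of $Z_c$ in which every star is used exactly twice. It has length $6k$. In $\overleftarrow{y_c}$, block $i$ occupies positions $6i-6,\dots,6i-1$. Its letters other than $A$ are:

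* $A\cup X$ at positions $6i-5$ and $6i-4$, if $c_i=0$;
* $A\cup Y$ at positions $6i-4$ and $6i-3$, if $c_i=1$.

Since $D_{6i-5}=Y$, $D_{6i-4}=B$ and $D_{6i-3}=X$, the word $\overleftarrow{y_c}$ does not trigger $H$.

**Lemma 7.** No $q_c$ is equivalent to $q$.

*Proof.* The word

$$w_c=\emptyset\;\overleftarrow{z_H}\;B\;y_c\;B\;A^{4k+2}\;B\;z_G$$

is an expansion of $q_c$. Suppose it satisfies $q$. The factor matched by $BB^*MB$ begins and ends with letters containing $B$. The only such letters are the three displayed ones, so there are three cases.

*From the first $B$ to the third.* No letter of $y_c$ contains $B$, and $|y_c|>4k$. Hence neither $B^*$ is used. The middle $B$ would then have to contain $A$, which it does not.

*From the first $B$ to the second.* Then $A^{4k+2}Bz_G\in L(G)$. The word $A^{4k+2}B$ does not trigger $G$, and its length is odd with $4k<4k+3<2s$. This contradicts Lemma 6(b).

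*From the second $B$ to the third.* Reading leftwards from the second $B$, a prefix of $\overleftarrow{y_c}\,B\,z_H\,\emptyset$ matches $H$. The word $\overleftarrow{y_c}B$ does not trigger $H$, because its last letter is at position $6k$. Its length is odd with $6k-1<6k+1<2s$. This again contradicts Lemma 6(b). ∎

### 3.3 Every separating word spells out $c$

Let $w$ be any instance with $w\models q_c$ and $w\not\models q$. Factorise a prefix matching $q_c$ as

$$u\;v\;b_1\;y\;b_2\;p\;b_3\;z,$$

where the factors match, in order,

$$\emptyset O^*,\quad \overleftarrow H,\quad BB^*,\quad Z_c,\quad B^*,\quad AA^*,\quad B,\quad G.$$

All letters of $b_1yb_2pb_3$ contain $R$, and all letters of $y$ and $p$ contain $A$.

**Lemma 8.** We have $|b_2|=1$, $|p|>4k$ and $|y|=6k$. For each $i$, the letter at position $6i-4$ of $\overleftarrow y$ contains $X$ if and only if $c_i=0$.

*Proof.* We try three ways of matching $q$ in $w$. All of them must fail.

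*First, match $M$ to $yb_2p$.* This succeeds if $|y|=4k$. By (∗), it also succeeds if $b_2$ is empty. Hence $|y|>4k$, and $b_2=bb'$ for a letter $b$ and a possibly empty word $b'$.

*Second, match $M$ to $y$*, using (∗), and match the following $B$ to $b$. If $b'pb_3$ triggered $G$, Lemma 6(a) would give a prefix of $b'pb_3z$ matching $G$, and so $w\models q$. Thus none of the first $4k+1$ letters of $b'pb_3$ contains $B$. It follows that $b'$ is empty and $|p|>4k$.

*Third, match $M$ to $p$*, using (∗), and match the preceding $BB^*$ to $b$. Suppose $\overleftarrow y\,\overleftarrow{b_1}$ triggered $H$. Lemma 6(a), applied with $\overleftarrow v$, would give a suffix of $vb_1y$ matching $\overleftarrow H$. All letters of $vb_1y$ contain $O$, so the part of $w$ before that suffix would match $\emptyset O^*$. This would give $w\models q$. Hence

$$\overleftarrow y\,\overleftarrow{b_1}\ \text{ does not trigger } H. \tag{1}$$

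At position $|y|\ge1$, the word in (1) has a letter containing $B$, and hence containing each of $D_1,\dots,D_{6k-1}$. Therefore $|y|\ge6k$. If $e_i$ is the exponent of the star in block $i$ of $Z_c$, this says that $\sum_ie_i\ge2k$.

Suppose some $e_i\ge3$, and take the least such $i$. Block $i$ of $\overleftarrow y$ starts at a position at most $6i-6$. The first three letters matched by its star therefore occupy consecutive positions in $[1,6i-2]$. Either all three contain $X$, or all three contain $Y$. Any three consecutive $D_t$ in this range include both $X$ and $Y$, so this contradicts (1).

Thus $e_i=2$ for every $i$, and $y$ dominates $y_c$. Position $6i-4$ of $\overleftarrow y$ contains $X$ if $c_i=0$, and contains $Y$ if $c_i=1$. By (1) it cannot contain both, since $D_{6i-4}=X\cup Y$. ∎

*Proof of Theorem 1(1) and (2).* Every $q_c$ satisfies all positive examples of $q$. By Lemma 7, a characterisation of $q$ must therefore contain, for every $c$, a negative example satisfying $q_c$.

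Fix a negative example $w$. For each $c$ with $w\models q_c$, choose a factorisation as above, and let $\beta(c)$ be the position of $b_2$ in $w$. By Lemma 8, the word $w$ and the position $\beta(c)$ determine $c$. So $\beta$ is injective.

The letter at position $\beta(c)$ is nonempty. Hence $w$ satisfies at most $\|w\|$ of the queries $q_c$. Summing over the negative examples proves (1).

For (2), let $\tau\ge1$ be the least positive position of the padded word $w$ that lacks the atom $0$. Since $|p|>4k$, all positions $1,\dots,\beta(c)+4k+1$ contain $0$.

If the next $2s$ positions also contained $0$, the letters after $b_2$ would dominate $z_G=R^{4k+1}(\emptyset O)^s$. Matching $M$ to $y$ would then give $w\models q$. Therefore

$$1\le\tau-\beta(c)-(4k+1)\le2s.$$

As $\tau$ depends only on $w$, the map $\beta$ takes at most $2s=6k+2$ values. So each negative example excludes at most $6k+2$ of the queries $q_c$. ∎

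## 4. Tame queries

We give a learner that is never wrong on any target and never aborts on a tame target. The separating suffixes in its last phase adapt the examples $(\mathfrak n_2)$ of [1]. The additional idea is to construct first, for each state of the target's automaton, a word that almost isolates that state.

For a query $q$, let $S(u)$ be the set of states reached on the word $u$. Let $T_i=L(\lambda_i^*\rho_i\cdots\lambda_n^*\rho_n)$ be the set of instances accepted from state $i$, with $T_{n+1}$ the set of all instances. Then $uv\models q$ if and only if $v\in T_i$ for some $i\in S(u)$.

### 4.1 A normal form

**Lemma 9.** Every query is equivalent to a trimmed query that satisfies the following for $1\le i\le n$.

* **(N1)** If $\rho_i\subseteq\lambda_i$, then $\rho_iT_{i+1}\not\subseteq T_{i+1}$.
* **(N2)** If $\lambda_{i-1}\subseteq\rho_{i-1}$, then $\rho_{i-1}\not\subseteq\lambda_i$.
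* **(N3)** If $\lambda_{i-1}=\rho_{i-1}$, then $\lambda_i\ne\bot$.

A tame query has a tame normal form of this kind, and a peerless query has a peerless one.

*Proof.* Trim the query, and then apply the following rules as long as possible.

If (N1) fails, replace $\lambda_i$ by $\bot$. This preserves equivalence: for $v\in T_{i+1}$, the word $\lambda_i^j\rho_iv$ dominates $\rho_i\rho_i^jv$, which lies in $\rho_iT_{i+1}$.

If (N2) fails, replace $\lambda_i$ by $\bot$. This preserves equivalence because $\lambda_{i-1}^j\rho_{i-1}\lambda_i^l$ dominates $\lambda_{i-1}^{j+l}\rho_{i-1}$.

If (N3) fails, move the loop one step to the right, replacing $\rho_{i-1}^*\rho_{i-1}$ by $\rho_{i-1}\rho_{i-1}^*$.

Each step deletes a loop or moves one to the right, so the process terminates. Trimming and deleting create no persistent loops. If a moved loop is persistent, it was already persistent before the move, with the same index $j$. Finally, a trimmed peerless query satisfies (N1)–(N3) vacuously. ∎

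Equivalent targets give the same answers, so we assume from now on that the target is in normal form.

### 4.2 The learner

Call a state $i$ *shadowed* if $\lambda_{i-1}\subseteq\rho_{i-1}$. Put $\Omega_i=\{b\subseteq\sigma:\rho_i\not\subseteq b\}$, and call $\lambda_i$ *rigid* if $\lambda_i\in\Omega_{i-1}\cap\Omega_i$. In particular, $\bot$ is not rigid.

**Searching a family.** Let $\Omega$ be a downward closed family of letters. Suppose that for each $b\in\Omega$, one membership query decides whether $\lambda_i\subseteq b$. To *search* $\Omega$, test its maximal members. If none passes, then $\lambda_i\notin\Omega$. Otherwise, take one that passes and try deleting its atoms one by one. This finds $\lambda_i$.

Each family searched below has at most $|\sigma|^2$ maximal members, which are easy to list. So a search costs $O(|\sigma|^2)$ membership queries.

**Phase 0.** Find $n$ and $\rho_0,\dots,\rho_n$ by Lemma 4. Put $v_i=\rho_i\cdots\rho_n$.

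**Phase 1: from left to right.** For $i=1,\dots,n$ the learner maintains the following.

* **(I1)** It has a word $u_i$ with $S(u_i)=\{i-1,i\}$ if $i$ is shadowed, and $S(u_i)=\{i\}$ otherwise.
* **(I2)** It knows whether $\lambda_{i-1}\subsetneq\rho_{i-1}$. If this inclusion holds, then $\lambda_{i-1}\not\subseteq\rho_i$.

Both hold for $i=1$ with $u_1=\rho_0$. Assume they hold for $i$. By (I1), for every letter $b$, we have $i\in S(u_ib)$ if and only if

$$\lambda_i\subseteq b\quad\text{or}\quad(i\text{ is shadowed and }\rho_{i-1}\subseteq b). \tag{2}$$

For $b\in\Omega_i$, the membership query $u_ibv_i$ decides (2). Indeed, $S(u_ib)\subseteq\{i-1,i\}$ and $v_i\in T_i$. Also $v_i\notin T_{i-1}$, because $v_i$ is too short and $\rho_n\neq\emptyset$.

We also need the following fact:

$$\text{if $i$ is shadowed and $\lambda_i$ is not rigid, then }\lambda_{i-1}\not\subseteq\rho_i. \tag{3}$$

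If $\lambda_{i-1}\subsetneq\rho_{i-1}$, this is (I2). If $\lambda_{i-1}=\rho_{i-1}$, then by (N2) and (N3), $\lambda_i$ is a letter that does not contain $\rho_{i-1}$. Not being rigid, it contains $\rho_i$. Hence $\rho_{i-1}\not\subseteq\rho_i$, which proves (3).

Step $i$ has three parts. Parts (b) and (c) are performed only when $i<n$.

(a) Search $\Omega_{i-1}\cap\Omega_i$. On this family, (2) says just that $\lambda_i\subseteq b$. The learner finds out whether $\lambda_i$ is rigid, and if so learns it.

(b) Determine whether $\lambda_i\subsetneq\rho_i$, and if so learn $\lambda_i$. For rigid $\lambda_i$ this is already known. Otherwise search the proper subsets of $\rho_i$. They lie in $\Omega_i$, and by (3) the second alternative in (2) is false for them. **Abort** if $\lambda_i\subsetneq\rho_i$ and $\lambda_i\subseteq\rho_{i+1}$. This never happens for a tame target. If the learner continues, (I2) holds for $i+1$.

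(c) Put $u'=u_i\lambda_i$ if $\lambda_i$ is rigid, and $u'=u_i$ otherwise. Set $u_{i+1}=u'\rho_i$.

We check (I1) for $i+1$. In both cases of (c), we have $i\in S(u')\subseteq\{i-1,i\}$.

Suppose $i-1\in S(u')$. Then $i$ is shadowed, and we claim that $\lambda_{i-1}\not\subseteq\rho_i$. For non-rigid $\lambda_i$ this is (3). For rigid $\lambda_i$, state $i-1$ survived the letter $\lambda_i$, so $\lambda_{i-1}\subseteq\lambda_i$, whereas $\rho_{i-1}\not\subseteq\lambda_i$. Thus $\lambda_{i-1}\subsetneq\rho_{i-1}$, and the claim follows from (I2).

Since $\lambda_{i-1}\subseteq\rho_{i-1}$, the claim shows that state $i-1$ can neither stay nor move on $\rho_i$. So in all cases $S(u_{i+1})$ is the set of successors of state $i$ on $\rho_i$. This is (I1) for $i+1$.

**Phase 2: from right to left.** For $i=n,\dots,1$, if $\lambda_i$ is not rigid, the learner determines it as follows. It already knows $\lambda_{i+1},\dots,\lambda_n$, and hence $T_{i+1}$.

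* If $\rho_iT_{i+1}\not\subseteq T_{i+1}$, choose $v\in\rho_iT_{i+1}\setminus T_{i+1}$ of length $O(n^2)$ by Lemma 5, and put $\Omega=2^\sigma$.
* Otherwise put $v=v_i$ and $\Omega=\Omega_i$.

By (N1), either $\lambda_i=\bot$ or $\lambda_i\in\Omega$.

For every $b\in\Omega$, the membership query $u_ibv$ decides (2). In the second case this was shown above. In the first case, $S(u_ib)\subseteq\{i-1,i,i+1\}$ and $v\in T_i\setminus T_{i+1}$. State $i-1$ can occur only if $i$ is shadowed. By (3), it then has no transition on $\rho_i$, the first letter of $v$.

Now search $\Omega\cap\Omega_{i-1}$, where (2) says just that $\lambda_i\subseteq b$. If this finds $\lambda_i$, we are done. Otherwise $\lambda_i=\bot$ or $\rho_{i-1}\subseteq\lambda_i$. By (I2), the learner knows which of the following two cases applies.

* If $\lambda_{i-1}\subsetneq\rho_{i-1}$, then (N2) gives $\lambda_i=\bot$.
* If not, then $i$ is not shadowed, because (N2) and (N3) also exclude $\lambda_{i-1}=\rho_{i-1}$. So (2) says that $\lambda_i\subseteq b$ on all of $\Omega$. Searching $\Omega$ finds $\lambda_i$ or shows that $\lambda_i=\bot$.

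At the end, the learner outputs the query it has determined.

*Proof of Theorem 2.* The analysis applies to every target in $\mathcal Q_p^\sigma[\mathsf U]$. The learner either aborts or outputs an equivalent query, and it does not abort on tame targets.

It makes at most four searches for each $i$, hence $O(n|\sigma|^2)$ membership queries in total. Each has length $O(n^2)$, since $|u_i|\le2i$. The transcript principle gives the characterisation.

The only step not evidently in polynomial time is the choice of $v$ in Phase 2. By Lemma 5 this is an NP search problem. If the target is promised to be peerless, then $\lambda_i\in\Omega_i\cup\{\bot\}$ for every $i$. The learner can then always take $v=v_i$ and $\Omega=\Omega_i$, and needs no NP oracle. ∎

The extension is strict even up to equivalence. Consider the tame query $\emptyset\{1,2\}^*\{1\}\{2\}$. By Lemma 4, an equivalent trimmed peerless query would have the form $\emptyset\lambda_1^*\{1\}\lambda_2^*\{2\}$. Using a peerless loop once gives a word that the tame query rejects, so $\lambda_1=\lambda_2=\bot$. But then $\emptyset\{1,2\}\{1\}\{2\}$ separates the two queries.

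## 5. The NP oracle is necessary

In this section, $W$ and $T$ are products of factors $\lambda^*\rho$. Write $W\triangleright T$ if $L(WT)\subseteq L(T)$. Equivalently, $wz\in L(T)$ for every expansion $w$ of $W$ and every $z\in L(T)$.

Call $W=\alpha_1^*\beta_1\cdots\alpha_d^*\beta_d$ *free of length $d$* if each of its $2d$ labels is a letter containing an atom that occurs in none of the other labels. Free patterns are peerless.

The first lemma uses a sliding-window reduction, in the style of the containment lower bounds of Martens, Neven and Schwentick [4].

**Lemma 10.** Deciding $W\triangleright T$ for free $W$ and peerless $T$ is coNP-hard.

*Proof.* Let $\varphi=C_1\vee\dots\vee C_m$ be a DNF formula in $\ell$ variables with no contradictory term. Take five distinct singleton letters $\mathsf g,\mathsf s,\mathsf t,\mathsf d,\mathsf e$, and put $\mathsf f=\mathsf g\cup\mathsf s\cup\mathsf t\cup\mathsf d$.

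Let $K_j=K_{j1}\cdots K_{j\ell}$. Here $K_{ji}$ is $\mathsf t\mathsf t^*\mathsf d$, $\mathsf d$ or $\mathsf t^*\mathsf d$ according as variable $i$ occurs in $C_j$ positively, negatively or not at all. Put

$$T=\mathsf g^*\,\mathsf sK_1\cdots\mathsf sK_m\,\mathsf g^*\mathsf e,\qquad
W=(\mathsf f^*\mathsf f)^h\,\mathsf f^*\mathsf s\,(\mathsf t^*\mathsf d)^\ell\,(\mathsf f^*\mathsf f)^h\,\mathsf f^*\mathsf e,$$

where $h$ is the number of unstarred letters of $T$. The pattern $T$ is peerless. Make $W$ free by adding a different fresh atom to each of its labels. These atoms do not affect membership in $L(T)$, so we ignore them.

The expansions of $W$ are the words

$$w=\mathsf f^{h_1}\,\mathsf s\,\mathsf t^{a_1}\mathsf d\cdots\mathsf t^{a_\ell}\mathsf d\,\mathsf f^{h_2}\mathsf e\qquad(h_1,h_2\ge h).$$

Such a word encodes the assignment in which variable $i$ is true exactly when $a_i>0$.

If the assignment satisfies $C_j$, then $w$ matches $T$. Match its middle part to $\mathsf sK_j$, and match the remaining parts of $T$ to the two runs of $\mathsf f$ and the final $\mathsf e$.

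Conversely, suppose $wz\in L(T)$. The matching prefix includes all of $w$, since no earlier letter contains $\mathsf e$. The displayed letter $\mathsf s$ must be matched to the start of some $\mathsf sK_j$. The letters $\mathsf t$ and $\mathsf d$ contain no labels of $T$ other than themselves, so each $\mathsf t^{a_i}\mathsf d$ matches $K_{ji}$. Hence the assignment satisfies $C_j$.

As $L(T)$ is nonempty, $W\triangleright T$ holds exactly when $\varphi$ is a tautology. ∎

The next lemma shortens $W$.

**Lemma 11.** Let $W=\alpha_1^*\beta_1\cdots\alpha_d^*\beta_d$ be free with $d\ge2$, and put

$$W'=(\beta_1\cup\alpha_2)^*(\alpha_1\cup\beta_2)\prod_{t=3}^d(\alpha_1\cup\alpha_t)^*(\alpha_1\cup\beta_t).$$

Then $W'$ is free of length $d-1$, and $W'\triangleright WT$ if and only if $W\triangleright T$.

*Proof.* The private atoms of $\alpha_2,\beta_2,\dots,\alpha_d,\beta_d$ show that $W'$ is free. Let $w$ be an expansion of $W'$.

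If $w$ does not use the first star, all its letters contain $\alpha_1$. Then $wz\in L(WT)$ for every $z\in L(WT)$.

If $w$ uses the first star, freeness gives the following:

* its first letter contains $\beta_1$ but not $\alpha_1$;
* further copies of that letter contain $\alpha_2$ but not $\beta_2$;
* for $t\ge2$, the letter $\alpha_1\cup\beta_t$ contains $\beta_t$ but not $\alpha_t$;
* for $t\ge3$, the letter $\alpha_1\cup\alpha_t$ contains $\alpha_t$ but not $\beta_t$.

So the automaton of $WT$ has exactly one run on $w$, and this run ends in the initial state of $T$. Thus $wz\in L(WT)$ if and only if $z\in L(T)$.

Together, the two cases show that $W'\triangleright WT$ is equivalent to $L(WT)\subseteq L(T)$. ∎

*Proof of Theorem 3.* Equivalence is in coNP by Lemma 5.

For hardness, start with a pair $(W,T)$ from Lemma 10, and repeatedly replace it by $(W',WT)$. There are $d-1$ rounds. Each adds at most $2d$ labels to $T$ and introduces no new atoms. So in polynomial time we reach an equivalent instance with $W=\alpha^*\beta$ free and $T$ peerless.

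Let $\gamma$ be $\beta$ together with a fresh atom, and put

$$q=\emptyset\,\beta\,WT,\qquad q'=\emptyset\,\gamma^*\beta\,WT.$$

Then $q$ is peerless, $q'$ is tame, and $q$ implies $q'$.

Suppose $W\triangleright T$. Then $\beta L(WT)\subseteq\beta L(T)\subseteq L(WT)$. For $z\in L(WT)$, the word $\gamma^j\beta z$ dominates $\beta\beta^jz$, which lies in $\beta L(WT)$. Hence $q'\equiv q$.

Otherwise take $z\in L(WT)\setminus L(T)$. Since $\alpha\not\subseteq\beta$, we have $\beta z\notin L(WT)$. So $\emptyset\gamma\beta z$ satisfies $q'$ but not $q$. This proves coNP-hardness.

Given a polynomial-time learner for tame queries, simulate it on $q$ and on $q'$. The two transcripts coincide exactly when $q\equiv q'$, so P = NP. Conversely, if P = NP, the learner of Theorem 2 runs in polynomial time.

Finally, given a characterisation of the peerless query $q$ over the signature of $q'$, we can decide $q\equiv q'$ by checking whether $q'$ fits it. So computing such characterisations in polynomial time also implies P = NP. ∎

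## 6. Remaining questions

Theorem 1 does not cover signatures with at most three atoms. Theorem 2 is sharp in the sense that allowing one persistent loop destroys the polynomial bound, but we do not claim that every individual non-tame query needs a large characterisation. The reduction in Theorem 3 uses an unbounded signature, and we leave open the complexity of equivalence over a fixed one.

## References

[1] M. Fortin, B. Konev, V. Ryzhikov, Y. Savateev, F. Wolter, M. Zakharyaschev. *Unique Characterisability and Learnability of Temporal Instance Queries.* KR 2022. arXiv:2205.01651.

[2] J. C. Jung, V. Ryzhikov, F. Wolter, M. Zakharyaschev. *Unique Characterisability and Learnability of Temporal Queries Mediated by an Ontology.* KR 2024. arXiv:2306.07662.

[3] B. ten Cate, D. Fisman, R. Ohayon, P. Sestic. *Characterizing LTL Formulas by Examples.* MFCS 2026. arXiv:2604.22097.

[4] W. Martens, F. Neven, T. Schwentick. *Complexity of Decision Problems for XML Schemas and Chain Regular Expressions.* SIAM Journal on Computing 39(4), 2009.
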